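\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\cA{\mathscr{A}}
\def\AD{\mathbb A(\mathbb D)}
\def\oD{\overline{\mathbb D}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Dilations and the Neil algebra]{Dilations and the Neil algebra:\\
  a four dimensional counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Neil algebra consists of the disk algebra functions whose
  derivative vanishes at the origin.  Dritschel, Jury and McCullough
  showed, by means of test functions and a cone separation argument,
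  that it has a finite dimensional contractive representation which is
  not $2$-contractive.  We give a short proof by writing down such a
  representation on $\mathbb C^4$, together with a $2\times 2$ inner
  polynomial whose image has norm greater than one.  The proof uses only
  the Schwarz--Pick inequality and a norm criterion for triangular
  matrices.  Changing one parameter also gives an explicit example in
  which the generators go to contractions but the representation is not
  contractive.
\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb D$ for the open unit disk, $\mathbb T$ for the unit circle
and $\AD$ for the algebra of continuous functions on $\oD$ which are
analytic in $\mathbb D$, with the supremum norm.  The Taylor coefficients
of $f$ at the origin are denoted by $f_0,f_1,f_2,\dots$.  This note
concerns the \emph{Neil algebra}
\begin{equation*}
  \cA=\{f\in\AD : f_1=0\},
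\end{equation*}
which is the closed unital subalgebra generated by $z^2$ and $z^3$.

By a \emph{representation} of $\cA$ on a Hilbert space $H$ we mean a
unital homomorphism $\pi:\cA\to B(H)$.  For a matrix
$F=(F_{j\ell})\in M_n(\cA)$, put $\|F\|=\sup_{z\in\mathbb D}\|F(z)\|$ and
let $\pi^{(n)}(F)$ be the operator $(\pi(F_{j\ell}))$ on $H^n$.  One calls
$\pi$ \emph{$n$-contractive} when $\|\pi^{(n)}(F)\|\le\|F\|$ for every
such $F$.  It is \emph{contractive} if this holds for $n=1$, and
\emph{completely contractive} if it holds for all $n$.  A rational matrix
function with no poles in $\oD$ is \emph{inner} if its values on
$\mathbb T$ are unitary.  Such a function has norm one, by the maximum
principle.

Dritschel, Jury and McCullough \cite[Theorem 1.1]{DJM} proved that there
are a contractive representation $\pi$ of $\cA$ on a finite dimensional
space and a rational inner $F\in M_2(\cA)$ with $\|\pi^{(2)}(F)\|>1$.  We
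prove their theorem in the following explicit form.

\begin{theorem}
  \label{thm:main}
  Let $t=9/10$.  The formula
  \begin{equation}
    \label{eq:pi}
    \pi_t(f)=
    \begin{pmatrix}
      f_0 & 0 & tf_3 & f_2\\
      0 & f_0 & 0 & tf_3\\
      0 & 0 & f_0 & 0\\
      0 & 0 & 0 & f_0
    \end{pmatrix}
  \end{equation}
  defines a contractive representation of $\cA$ on $\mathbb C^4$.  The
  polynomial
  \begin{equation}
    \label{eq:F}
    F(z)=\frac{1}{\sqrt2}
    \begin{pmatrix} z^3 & z^2\\ -z^4 & z^3\end{pmatrix}\in M_2(\cA)
  \end{equation}
  is inner, so that $\|F\|=1$, but $\|\pi_t^{(2)}(F)\|>1$.  In
  particular, $\pi_t$ is not completely contractive.
\end{theorem}

Formula \eqref{eq:pi} gives a representation for every $t\ge0$.
Proposition~\ref{prop:sharp} determines exactly when it is contractive
and when it is completely contractive.  The choice $t=1$ recovers a second
result of \cite{DJM}: a representation may send $z^2$ and $z^3$ to
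contractions and still fail to be contractive (Corollary~\ref{cor:noxy}).

\subsection{Rational dilation}

Suppose that a compact set is a spectral set for a commuting tuple of
operators.  The rational dilation problem is to decide whether the tuple
must dilate to a commuting normal tuple with spectrum in the Shilov
boundary.  By a theorem of Arveson \cite{Arveson}, such a dilation exists
precisely when the rational functional calculus of the tuple is completely
contractive.  The answer is yes for the disk and the bidisk, by the
theorems of Sz.-Nagy and And\^o, and for an annulus \cite{Agler}.  It is no
for the tridisk \cite{Parrott} and for triply connected domains
\cite{AHR,DM}.  The map $\zeta\mapsto(\zeta^2,\zeta^3)$ parametrizes the
\emph{Neil parabola} $\{(z,w)\in\oD^2: z^3=w^2\}$, and so
Theorem~\ref{thm:main} gives a negative answer for this curve.

The proof in \cite{DJM} starts from the test functions for $\cA$ found by
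Dritschel and Pickering \cite{DP}.  A detailed analysis of matrix valued
measures shows that a certain kernel lies outside the cone which these
functions generate.  The representation then comes from a separating
functional and the GNS construction, and is not explicit.  Dritschel and
Undrakh \cite{DU} extended this method to the algebras $\mathbb C+B\AD$,
where $B$ is a finite Blaschke product of degree at least two.  We know of
no earlier proof by another method.  Our function $F$ is borrowed from
\cite{DJM}.  Up to constant unitary factors, it is what their function
becomes when its two parameters, which their argument requires to be
distinct and nonzero, are both set equal to zero.

The representation \eqref{eq:pi} is of the kind introduced by Parrott
\cite{Parrott} and developed by Misra \cite{Misra} and Paulsen
\cite{Paulsen}: it depends only on the value and the differential of a
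function at one point.  The M\"obius reduction in the proof of
Proposition~\ref{prop:contractive} is standard in that theory; see
\cite[Lemma 3.3]{Misra} and \cite[Lemma 5.1]{Paulsen}.  Mandal and Ray
\cite{MR} recently used such representations to disprove rational dilation
on the tetrablock.  Here we place one at the cusp of the Neil parabola,
where the differential has two components, $f_2$ and $f_3$, although the
curve is one dimensional.  For $f$ in the unit ball with $f_0=0$, these
satisfy $|f_2|^2+|f_3|\le1$, a constraint which also underlies Knese's
formula for the Carath\'eodory metric at the cusp \cite{Knese}.  The
corresponding normed space is the span of the identity and a $2\times2$
nilpotent Jordan block.  That it has more than one operator space
structure is a case of a theorem of Misra, Pal and Varughese \cite{MPV}.
What is needed here is that the particular structure coming from $\cA$ is
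not the maximal one, and we check this by hand.  None of the results just
cited is used in the proofs.

Section~\ref{sec:repns} treats the contractivity of $\pi_t$, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:other}, which is not needed for the theorem, describes
what happens for other values of $t$.

\section{A family of representations of $\cA$}
\label{sec:repns}

The norm estimates all rest on the following well known criterion.

\begin{lemma}
  \label{lem:block}
  Let $a\in\mathbb C$ and $B\in M_n(\mathbb C)$.  Then
  \begin{equation*}
    T=\begin{pmatrix} aI & B\\ 0 & aI\end{pmatrix}
  \end{equation*}
  is a contraction if and only if $|a|^2+\|B\|\le1$.
\end{lemma}

\begin{proof}
  If $|a|\ge1$, each of the two conditions says that $|a|=1$ and $B=0$.
  Otherwise put $d=1-|a|^2>0$.  For $x,y\in\mathbb C^n$, completing the
  square gives
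  \begin{equation*}
    \|x\oplus y\|^2-\|T(x\oplus y)\|^2
    = d\,\Bigl\|x-\frac{\bar a}{d}By\Bigr\|^2
      +d\,\|y\|^2-\frac1d\|By\|^2 .
  \end{equation*}
  This is nonnegative for all $x$ and $y$ exactly when $\|B\|\le d$.
\end{proof}

For $t\ge0$, write \eqref{eq:pi} in block form as
\begin{equation*}
  \pi_t(f)=\begin{pmatrix} f_0I & L_t(f)\\ 0 & f_0I\end{pmatrix},
  \qquad
  L_t(f)=\begin{pmatrix} tf_3 & f_2\\ 0 & tf_3\end{pmatrix}.
\end{equation*}
If $f,g\in\cA$, then $f_1=g_1=0$, and so $(fg)_j=f_0g_j+f_jg_0$ for
$j=2,3$.  Thus $L_t(fg)=f_0L_t(g)+g_0L_t(f)$, which says that the unital
linear map $\pi_t$ is multiplicative.  Hence $\pi_t$ is a representation.

\begin{proposition}
  \label{prop:contractive}
  If $t^2\le 27/32$, then $\pi_t$ is contractive.
\end{proposition}

\begin{proof}
  Let $f\in\cA$ with $\|f\|\le1$.  If $|f_0|=1$, then $f$ is constant and
  $\pi_t(f)=f_0I$.  So assume that $d=1-|f_0|^2>0$ and set
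  \begin{equation*}
    g=\frac{f-f_0}{1-\overline{f_0}f}
     =\frac{f_2z^2+f_3z^3}{d}+O(z^4).
  \end{equation*}
  The expansion holds because the denominator is $d+O(z^2)$.  Thus
  $g\in\cA$, $\|g\|\le1$ and $L_t(f)=d\,L_t(g)$.

  The analytic function $g/z^2=g_2+g_3z+\cdots$ is bounded by one, by the
  maximum principle.  With $r=|g_2|\le1$, the Schwarz--Pick inequality
  therefore gives $|g_3|\le1-r^2$.  The arithmetic-geometric mean
  inequality for the numbers $2-2r$, $1+r$, $1+r$ gives
  $(1-r)(1+r)^2\le32/27$.  Consequently,
  \begin{equation*}
    |tg_3|^2+|g_2|\le t^2(1-r)^2(1+r)^2+r\le(1-r)+r=1 .
  \end{equation*}
  By Lemma~\ref{lem:block}, $\|L_t(g)\|\le1$.  Hence
  $\|L_t(f)\|\le d=1-|f_0|^2$, and a second application of the lemma
  yields $\|\pi_t(f)\|\le1$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $t=9/10$.  Since $t^2=81/100<27/32$, the representation $\pi_t$ is
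contractive by Proposition~\ref{prop:contractive}.  The entries of $F$ lie
in $\cA$, and for $|z|=1$ its rows are orthonormal, so $F$ is inner.

Each $L_t(F_{j\ell})$ is the upper right block of $\pi_t(F_{j\ell})$.
Therefore $\pi_t^{(2)}(F)$ contains the submatrix
\begin{equation*}
  \begin{pmatrix}
    L_t(F_{11}) & L_t(F_{12})\\ L_t(F_{21}) & L_t(F_{22})
  \end{pmatrix}
  =\frac1{\sqrt2}\begin{pmatrix} tI & N\\ 0 & tI\end{pmatrix},
  \qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\end{equation*}
By Lemma~\ref{lem:block} this is not a contraction, because
\begin{equation*}
  \frac{t^2}{2}+\frac{1}{\sqrt2}>\frac25+\frac35=1 .
\end{equation*}
Hence $\|\pi_t^{(2)}(F)\|>1$. \qed

\section{Other values of the parameter}
\label{sec:other}

Both thresholds for the family $\pi_t$ can be found exactly.

\begin{proposition}
  \label{prop:sharp}
  Let $t\ge0$.
  \begin{enumerate}[(i)]
  \item $\pi_t$ is contractive if and only if $t^2\le27/32$.
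  \item If $t^2\le1/2$, then $\pi_t$ is completely contractive.  If
    $t^2>1/2$, then it is not $2$-contractive.
  \end{enumerate}
\end{proposition}

\begin{proof}
  One direction of (\textit{i}) is Proposition~\ref{prop:contractive}.
  For the other, consider the Blaschke product
  \begin{equation*}
    f=z^2\,\frac{1+3z}{3+z}=\frac13z^2+\frac89z^3+\cdots .
  \end{equation*}
  If $\pi_t$ is contractive, then $\|L_t(f)\|\le1$.  By
  Lemma~\ref{lem:block}, $\frac{64}{81}t^2+\frac13\le1$; that is,
  $t^2\le27/32$.

  For (\textit{ii}), suppose first that $t^2>1/2$.  Choose $0<s<1$ with
  $t^2(1+s)>1$, and let $c=\sqrt{1-s^2}$.  The polynomial
  \begin{equation*}
    G(z)=\begin{pmatrix} cz^3 & sz^2\\ -sz^4 & cz^3\end{pmatrix}
  \end{equation*}
  is inner.  As in Section~\ref{sec:proof}, $\pi_t^{(2)}(G)$ has the
  submatrix
  $\left(\begin{smallmatrix} tcI & sN\\ 0 & tcI\end{smallmatrix}\right)$,
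  and this is not a contraction since $t^2(1-s^2)+s>1$.

  Now suppose that $t^2\le1/2$.  Put $p=\sqrt2\,t$ and $q=\sqrt{1-p^2}$.
  In $L^2(\mathbb T;\mathbb C^4)$, with normalized arc length measure, let
  \begin{align*}
    u_1&=\tfrac1{\sqrt2}(z^3,z^2,0,0), & u_2&=(0,pz^3,0,qz^3),\\
    u_3&=(p,0,q,0), & u_4&=\tfrac1{\sqrt2}(z,1,0,0).
  \end{align*}
  For $f\in\AD$, reading off Fourier coefficients gives
  \begin{equation*}
    \bigl(\ip{fu_\ell}{u_j}\bigr)_{j,\ell=1}^4=
    \begin{pmatrix}
      f_0 & 0 & tf_3 & f_2\\
      tf_1 & f_0 & 0 & tf_3\\
      0 & 0 & f_0 & 0\\
      0 & 0 & tf_1 & f_0
    \end{pmatrix}.
  \end{equation*}
  Taking $f=1$ shows that the $u_j$ are orthonormal.  For $f\in\cA$ the
  right side is $\pi_t(f)$.  Thus $\pi_t$ is the compression to the span
  of the $u_j$ of the representation of $\cA$ by multiplication operators,
  and so it is completely contractive.
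\end{proof}

The next statement is an explicit version of \cite[Corollary 3.2]{DJM}.

\begin{corollary}
  \label{cor:noxy}
  There are commuting $4\times4$ contractions $X$ and $Y$ with $X^3=Y^2$
  for which the bounded representation of $\cA$ sending $z^2$ to $X$ and
  $z^3$ to $Y$ is not contractive.
\end{corollary}

\begin{proof}
  The matrices $X=\pi_1(z^2)$ and $Y=\pi_1(z^3)$ have norm one and satisfy
  $X^2=XY=YX=Y^2=0$.  By Proposition~\ref{prop:sharp}, $\pi_1$ is not
  contractive.
\end{proof}

\end{document}
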